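# The optimal error exponent of fixed-horizon anomaly identification under sampling constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the identification of anomalous sources among $M$ independent data streams when at most $K$ streams can be observed at a time and the decision is due at a fixed time $n$. We determine the optimal exponential decay rate of the error probability over all adaptive policies. The result holds for every $M$ and $K$ and for arbitrarily heterogeneous sources with symmetric testing problems, such as Gaussian mean shifts. The exponent is obtained from a one-parameter family of convex sets in $\mathbb R^M$, constructed by an explicit recursion. For identical sources, symmetric or not, it solves a scalar equation and is attained by an ordering rule that never uses the value of $n$. For heterogeneous symmetric sources we give a necessary and sufficient condition for knowledge of $n$ to be useless. Among Gaussian sources the condition fails whenever the signal strengths differ, unless the ordering rule already attains the exponent of full sampling. Closed forms are derived for several Gaussian models.

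## I. Introduction

A monitoring system with more sensors than channels has to decide at each instant where to look, and so does a screening campaign with more candidates than assays. In both cases the aim is to find the sources that behave abnormally, and the answer is often due by a deadline.

When the experimenter may choose when to stop, this problem is well understood to first order. It belongs to Chernoff's sequential design of experiments [6], and asymptotically optimal policies are known for a given number of anomalies [3], [4], for general bounds on that number [2], and for composite hypotheses [5]. Tsopelakos and Fellouris [1] proved the first-order optimality of *ordering* rules, which sample the sources with the least evidence. They listed the non-sequential problem with adaptive design as a direction for further work.

That problem has a different character. With a deadline, the error probability is governed by the rare paths on which the data mislead the sampling rule, so typical sampling frequencies do not determine it. For two hypotheses, adaptivity does not improve the error exponent [7], [8]. For three or more it can. Nitinawarat, Atia and Veeravalli [7] gave upper and lower bounds, and described the exact exponent as a hard problem already for three hypotheses. The exponent has since been expressed as a limit of multistage minimax problems [10] and, for finite alphabets, through a Hamilton–Jacobi–Isaacs equation with one space variable per hypothesis [11]. In our setting that equation has up to $2^M$ variables.

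Explicit answers are rare. They include Berlekamp's exponent for finitely many messages over the binary symmetric channel with feedback [12], and Castañón's optimal search for a single target with one probe and identical symmetric densities [13]. For the related thresholding bandit, the exponent was found up to a constant factor in [14]. The formulation of [9] permits an inconclusive verdict, which changes the problem.

In the present work we solve the fixed-horizon problem for heterogeneous symmetric sources and any number of probes (Theorem 3.1). We then draw three consequences.

1. For identical sources with arbitrary densities, the exponent has a closed form and is attained by an ordering rule (Corollary 6.1).
2. For heterogeneous symmetric sources, a weighted ordering rule is optimal among policies that do not know the horizon. We determine exactly when knowing the horizon gives a strictly larger exponent (Theorems 6.1 and 6.2).
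3. Sampling constraints can cost much less than one would expect. For identical Gaussian sources, about $M/2$ probes give the exponent of full sampling. For two Gaussian sources, one probe does so as soon as one shift is at least $5/4$ times the other (Theorem 7.1).

The main idea is to measure time by the exponent that remains to be earned per remaining observation. On this clock, the states from which the target exponent can still be reached form convex sets, and a supporting half-space at one time constrains all earlier times. The two-phase change of measure behind the simplest of these constraints is in the spirit of [12]. The passage from a family of sets to a policy uses the extremal aiming of differential games [17] and the sup-convolution of viscosity theory [18]. Games of this kind were applied to active testing in [11].

Section II formulates the problem and Section III states the main theorem. Sections IV and V prove the converse and achievability. Section VI treats ordering rules, Section VII treats Gaussian sources, and Section VIII concludes. Technical proofs are in the appendices.

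We write $[M]=\{1,\dots,M\}$, $e_j$ for the $j$th unit vector, and $A\triangle j$ for the set $A$ with the membership of $j$ reversed. Vector inequalities are coordinatewise, and $|\cdot|$ is the Euclidean norm.

## II. Problem formulation

There are $M\ge2$ independent sources. Successive observations taken from source $j$ are iid, with density $f_{1j}$ if the source is anomalous and $f_{0j}$ otherwise. We assume throughout that both Kullback–Leibler divergences between $f_{0j}$ and $f_{1j}$ are positive and finite. No higher moments are needed.

Source $j$ is **symmetric** if $\int f_{1j}^{x}f_{0j}^{1-x}$ is unchanged by $x\mapsto1-x$. Examples are a mean shift in any noise with an even density, and a bit observed through a binary symmetric channel.

The set $A$ of anomalous sources is known to lie in $\mathcal P=\{A\subseteq[M]:\ell\le|A|\le u\}$. We write $\mathsf P_A$ and $\mathsf E_A$ for probability and expectation. We call $A\in\mathcal P$ **free** if $A\triangle j\in\mathcal P$ for every $j$. A free set exists if $u-\ell\ge2$, and every set is free if $\ell=0$ and $u=M$.

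Fix an integer $K\in[M]$. A sampling rule selects at each time $m$ a set $R(m)$ of at most $K$ sources, using past observations and independent randomization. This constraint holds at every instant, whereas that of [1], [2] holds in expectation. Let $N_j(m)$ be the number of observations from source $j$ up to time $m$, and let $\Lambda_j(m)$ be the sum of their log-likelihood ratios $\log(f_{1j}/f_{0j})$.

A policy with horizon $n$ consists of a sampling rule and an estimate $\Delta$ of $A$ at time $n$. Set

$$
\mathsf e_n=\inf_{\text{policies}}\ \max_{A\in\mathcal P}\mathsf P_A(\Delta\ne A),\qquad \mathcal E=\lim_{n\to\infty}-\frac1n\log \mathsf e_n ,
$$

whenever the limit exists. Up to a factor of two, $\mathsf P_A(\Delta\neq A)$ is the larger of the two familywise error probabilities of [1].

A policy is **horizon-free**, or anytime [19], if it uses the same sampling rule for all $n$. Its exponent is the lower limit of $-n^{-1}\log\max_A\mathsf P_A(\Delta_n\neq A)$, where $\Delta_n$ is its estimate at time $n$.

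## III. A characterization of the optimal exponent

### A. Single-source quantities

Fix $A$. Let $g_j$ be the density of source $j$ under $A$, and let $\tilde g_j$ be its other density. Put $L_j=\Lambda_j$ for $j\in A$ and $L_j=-\Lambda_j$ otherwise, and define

$$
\psi_j(x)=-\log\int g_j^{1-x}\tilde g_j^{\,x},\qquad \kappa_j(x)=\psi_j(x)-x\psi_j'(x),\qquad x\in[0,1].
$$

The function $\psi_j$ is strictly concave and continuously differentiable, and it vanishes at $0$ and $1$. Its maximum is the Chernoff information $C_j$, attained at a point $\bar x_j$. Let $C_*=\min_jC_j$. For $t\in[0,C_j]$, denote by $s_j(t)\le d_j(t)$ the solutions of $\psi_j(x)=t$. The function $s_j$ is convex and increasing, with $s_j(0)=0$. For a symmetric source, $\bar x_j=1/2$ and none of these quantities depends on $A$.

To *tilt* source $j$ by $x$ is to replace $g_j$ with $g_j^{1-x}\tilde g_j^{\,x}e^{\psi_j(x)}$. The increments of $L_j$ then have mean $\psi_j'(x)$.

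The function $\kappa_j$ is strictly increasing, with $\kappa_j(\bar x_j)=C_j$. For $\rho\ge0$, let $\xi_j(\rho)$ be the point of $[\bar x_j,1]$ at which $\kappa_j$ is closest to $\rho$. It is continuous and nondecreasing in $\rho$. Set

$$
Y_j(\rho)=\min_{\bar x_j\le x\le1}\frac{(\rho-\psi_j(x))^+}{x}.
$$

This is a form of Hoeffding's trade-off [16]. The derivative of $(\rho-\psi_j(x))/x$ is $(\kappa_j(x)-\rho)/x^2$, so the minimum is attained at $\xi_j(\rho)$. It follows that

$$
Y_j=0\ \text{ on }[0,C_j],\qquad Y_j'=1/\xi_j\ \text{ on }(C_j,\infty),\tag{1}
$$

$$
-\psi_j'(x)\le Y_j(\rho)\quad\text{for }x\le\xi_j(\rho),\tag{2}
$$

$$
y\ge Y_j(\rho)\iff\max_{0\le x\le1}\{xy+\psi_j(x)\}\ge\rho\qquad(y\ge0).\tag{3}
$$

### B. The convex recursion

Let $H(x)$ be the sum of the $K$ largest of $\psi_1(x_1),\dots,\psi_M(x_M)$, and let $\mathcal X(\rho)=\prod_j[0,\xi_j(\rho))$.

**Definition 3.1.** For $\rho>0$, let $W_0(\rho)=\{y\in\mathbb R^M:y\ge Y(\rho)\}$. Obtain $W_{k+1}(\rho)$ by intersecting $W_k(\rho)$ with every half-space $\{y:x\cdot y+\theta\ge\rho\}$ such that

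- $x\in\mathcal X(\rho)$ and $\theta\ge H(x)$, and
- for some $\rho'>\rho$, the inequality $x\cdot y'+\theta\ge\rho'$ holds on all of $W_k(\rho')$.

Finally, set

$$
W(\rho)=\bigcap_kW_k(\rho),\qquad \theta^*(A)=\sup\{\rho:0\in W(\rho)\}.
$$

The sets $W_k(\rho)$ and $W(\rho)$ are closed and convex, and they are stable under increasing any coordinate. We write $\theta^*$ when $A$ is understood.

To interpret them, suppose that $t$ instants remain, the current evidence is $L=ty$, and the error probability must still be reduced by a factor $e^{-t\rho}$. The condition $y\ge Y(\rho)$ says that each source could be resolved if it were observed at all remaining instants. The half-spaces account for the competition among the sources for the $K$ probes.

**Theorem 3.1.**

(i) *For arbitrary sources and every free set $A$, $\ \limsup_n-n^{-1}\log \mathsf e_n\le\theta^*(A)$.*

(ii) *If all sources are symmetric and $u-\ell\ge2$, then $\mathcal E$ exists and equals $\theta^*$.*

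*Proof.* Part (i) is proved in Section IV and part (ii) in Section V. ∎

Both proofs use the following description of $W$. Call a family of sets $V(\rho)\subseteq\mathbb R_+^M$, $\rho>0$, **admissible** if it satisfies two conditions.

- **(A1)** $y\ge Y(\rho)$ for all $y\in V(\rho)$.
- **(A2)** If $y\in V(\rho)$, $x\in\mathcal X(\rho)$, $\theta\ge H(x)$ and $x\cdot y+\theta<\rho$, then for every $\rho'>\rho$ there is $y'\in V(\rho')$ with $x\cdot y'+\theta<\rho'$.

**Lemma 3.1.**

(i) *$W$ is the largest admissible family.*

(ii) *If $y\in W(\rho')$, $0<\rho<\rho'$ and $0\le\delta\le\min\{y_j,\int_\rho^{\rho'}dr/\xi_j(r)\}$, then $y-\delta e_j\in W(\rho)$. In particular, $W(\rho)$ decreases with $\rho$.*

*Proof.* See Appendix A. ∎

One step of the recursion already gives an explicit bound.

**Corollary 3.1.** *We have $\theta^*\le C_*$. Moreover, $\theta^*\le\theta$ whenever $\theta<C_*$ and*

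$$
\sum_js_j(\theta/K)\,Y_j(\rho)+\theta\ge\rho\quad\text{for some }\rho>\theta.\tag{4}
$$

*Proof.* The first claim follows from (1). For the second, the vector $x=(s_j(\theta/K))_j$ has $H(x)=\theta$ and belongs to every $\mathcal X(r)$. By (4), $0\notin W_1(r)$ for $r\in(\theta,\rho)$. Lemma 3.1(ii) completes the proof. ∎

## IV. The converse

*Proof of Theorem 3.1(i).* Let $G(y)=\exp\{-(\min_jy_j)^+\}$. The likelihood ratio of $A\triangle j$ to $A$ is $e^{-L_j}$. Splitting according to whether $\Delta=A$, we see that every policy satisfies

$$
\mathsf P_A(\Delta\ne A)+\sum_j\mathsf P_{A\triangle j}(\Delta\ne A\triangle j)\ge\mathsf E_A\,G(L(n)).\tag{5}
$$

For $y\in\mathbb R^M$, let $J(y,t)$ be the infimum of $\mathsf E_AG(y+L(t))$ over all sampling rules, and set

$$
v(y)=\limsup_{t\to\infty}-t^{-1}\log J(ty,t).
$$

The functions under the upper limit are 1-Lipschitz in the supremum norm. Hence so is $v$, and on any compact set they are eventually below $v+\varepsilon$, uniformly. By (5) and Lemma 3.1(i), it suffices to show that $V(\rho)=\{y\ge0:v(y)\ge\rho\}$ is admissible.

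*Condition (A1).* We have $G(ty+L(t))\ge\min\{1,e^{-ty_j-L_j(t)}\}$. The expectation of the right side is a Bayes risk for testing $A$ against $A\triangle j$, so it is smallest when source $j$ is always observed. In that case its exponent is $\max_x\{xy_j+\psi_j(x)\}$. This is Chernoff's theorem [15], which follows by tilting at the maximizer. Thus

$$
v(y)\le\max_{0\le x\le1}\{xy_j+\psi_j(x)\},\qquad y\in\mathbb R^M,\tag{6}
$$

and (3) gives (A1).

*Condition (A2).* Let $y\in V(\rho)$, $x\in\mathcal X(\rho)$, $\theta\ge H(x)$ and $c:=\rho-\theta-x\cdot y>0$. Suppose that for some $\rho'>\rho$ we have $x\cdot y'+\theta\ge\rho'$ on all of $V(\rho')$. We show that $v(y)<\rho$, which is a contradiction.

Fix a sampling rule, and let $\mathsf Q$ tilt each source $j$ by $x_j$. At time $m$,

$$
\frac{d\mathsf P_A}{d\mathsf Q}=\exp\Big\{x\cdot L(m)-\sum_jN_j(m)\psi_j(x_j)\Big\}\ge e^{x\cdot L(m)-\theta m}.
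$$

By the law of large numbers, there is an event of $\mathsf Q$-probability at least $1/2$ on which

$$
L_j(m)=N_j(m)\psi_j'(x_j)+o(n)\qquad\text{for all }j\text{ and all }m\le n.
$$

The $o(n)$ term does not depend on the sampling rule. We work on this event.

Put $b(m)=n\rho-\theta m+x\cdot L(m)$. By (2) and (A1), $\psi_j'(x_j)\ge-y_j$. Therefore

$$
b(m)\ge\rho(n-m)+cm-o(n).
$$

Let $\tau$ be the first $m$ with $b(m)\ge\rho'(n-m)$, truncated at $n$. Then $n-\tau\ge\eta n$ for a constant $\eta>0$. Since the increments of $b$ are $o(n)$, we also have $b(\tau)=\rho'(n-\tau)+o(n)$.

The vector $z=(ny+L(\tau))/(n-\tau)$ is bounded by a constant $c'$, and

$$
(n-\tau)(x\cdot z+\theta)=b(\tau)-cn.
$$

Moreover, $z_j\ge-o(1)$ whenever $x_j\le\bar x_j$. So $z$ lies within $o(1)$ of the compact set

$$
\mathcal K=\{z:\ |z|\le c',\ \ x\cdot z+\theta\le\rho'-c,\ \ z_j\ge0\text{ whenever }x_j\le\bar x_j\}.
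$$

We claim that $v<\rho'$ on $\mathcal K$. If $z\ge0$, this follows from our supposition. If $z_j<0$ for some $j$, then $\xi_j(\rho)>x_j>\bar x_j$. Hence $\rho>C_j$, and (6) gives $v(z)\le C_j<\rho'$.

By continuity, $v\le\rho'-2\varepsilon$ near $\mathcal K$ for some $\varepsilon>0$. Conditioning at time $\tau$ and changing measure, we obtain for large $n$

$$
\mathsf E_AG(ny+L(n))\ge\mathsf E_AJ\big(ny+L(\tau),\,n-\tau\big)\ge\tfrac12\,e^{-n\rho+\varepsilon\eta n}.
$$

The last step uses $x\cdot L(\tau)-\theta\tau=b(\tau)-n\rho\ge\rho'(n-\tau)-n\rho$. The bound is uniform over sampling rules, so $v(y)\le\rho-\varepsilon\eta$. ∎

## V. An optimal policy

In this section all sources are symmetric. For $y\ge0$, define $\beta(y)=\sup\{\rho:y\in W(\rho)\}$, with $\sup\emptyset=0$. Thus $\beta(0)=\theta^*$. The function $\beta$ is nondecreasing, and by (3) and Lemma 3.1(ii),

$$
\beta(y)\le y_j+C_j,\qquad \beta(y-\delta e_j)\ge\beta(y)-\delta\,\xi_j(\beta(y))\quad(0\le\delta\le y_j).\tag{7}
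$$

The next lemma is where the convexity of $W(\rho)$ is used.

**Lemma 5.1.** *Let $y\ge0$, $\rho=\beta(y)$ and $0\le x_j\le\xi_j(\rho)$ for all $j$. Suppose that for some $a>0$,*

$$
\beta(y')\le\rho+x\cdot(y'-y)+a|y'-y|^2\qquad\text{for all }y'\ge0.
$$

*Then $H(x)\ge\rho-x\cdot y$.*

*Proof.* See Appendix A. ∎

For $\lambda\in\mathbb R^M$ and $t>0$, let

$$
F(\lambda,t)=t\,\beta\big(|\lambda_1|/t,\dots,|\lambda_M|/t\big)-\sum_j\lambda_j^+ .
$$

The function $F$ is continuous and homogeneous of degree one. By (7), its slopes in each $\lambda_j$ lie in $[-1,0]$. Fix $\varepsilon>0$, and for $t\ge0$ set

$$
\Psi(\lambda,t)=\sup_{\lambda'\in\mathbb R^M,\ t'\ge t,\ t'>0}\Big\{F(\lambda',t')-\frac{|\lambda'-\lambda|^2+(t'-t)^2}{2\varepsilon}\Big\}.\tag{8}
$$

**The policy.** At time $m<n$, take $\lambda=\Lambda(m)/n$ and $t=1-m/n$. Let $(\lambda',t')$ be the lexicographically first maximizer in (8), which exists by (7). Put

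$$
p=(\lambda-\lambda')/\varepsilon,\qquad\theta=(t'-t)/\varepsilon.
$$

Sample the $K$ sources with the largest values of $\psi_j(p_j)$. At time $n$, declare $\Delta=\{j:\Lambda_j(n)>0\}$. If this set is not in $\mathcal P$, it can be replaced by any member of $\mathcal P$ at no cost.

**Lemma 5.2.** *We have $p\in[0,1]^M$ and $H(p)\ge\theta$.*

*Proof.* Maximality gives, for all $\lambda''$,

$$
F(\lambda'',t')\le F(\lambda',t')-p\cdot(\lambda''-\lambda')+|\lambda''-\lambda'|^2/(2\varepsilon).\tag{9}
$$

The bounds on the slopes of $F$ imply $p\in[0,1]^M$. This settles the case $\theta=0$.

If $\theta>0$, we may rescale $(\lambda',t')$ by any factor near one. Homogeneity then yields $F(\lambda',t')=-p\cdot\lambda'+\theta t'$. Let $y_j=|\lambda_j'|/t'$ and $\rho=\beta(y)$, and put

$$
x_j=\begin{cases}1-p_j,&\lambda_j'>0,\\ p_j,&\lambda'_j<0,\\ \min\{p_j,1-p_j\},&\lambda_j'=0.\end{cases}
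$$

Then $\rho=x\cdot y+\theta$. Restrict (9) to the closed orthant in which coordinate $j$ is nonnegative if $x_j$ was chosen as $1-p_j$, and nonpositive otherwise. This gives the quadratic bound required in Lemma 5.1.

If $y_j>0$, that bound and (7) give $x_j\le\xi_j(\rho)$. If $y_j=0$, then $x_j\le1/2\le\xi_j(\rho)$. Lemma 5.1 now gives $H(x)\ge\theta$, and $H(p)=H(x)$ by symmetry. ∎

*Proof of Theorem 3.1(ii).* A free set exists, so by part (i) only achievability remains.

Let $\Psi_m=\Psi(\Lambda(m)/n,\,1-m/n)$ and $Z=\Lambda(m+1)-\Lambda(m)$. In the supremum that defines $\Psi_{m+1}$, try the two candidates $(\lambda',t')$ and $(\lambda'+Z/n,\,t')$. This gives

$$
n(\Psi_m-\Psi_{m+1})\le\theta+\frac1{2\varepsilon n}+U,\qquad U=\min\Big\{p\cdot Z+\frac{|Z|^2}{2\varepsilon n},\ \sum_jZ_j^+\Big\}.
$$

Since $U\ge p\cdot Z$,

$$
e^U\le e^{p\cdot Z}+e^{\sum_jZ_j^+}\min\Big\{1,\frac{|Z|^2}{2\varepsilon n}\Big\}.
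$$

Take conditional expectations under $\mathsf P_\emptyset$, the law under which all sources are regular. The first term has expectation $e^{-H(p)}\le e^{-\theta}$, by the choice of sources and Lemma 5.2. The second has expectation at most a deterministic $r_n\to0$, by dominated convergence, because $\mathsf E_\emptyset e^{Z_j^+}\le2$. Also $\theta\le H(p)\le\sum_jC_j$. Iterating, and using $\Psi_0\ge\theta^*$, we get

$$
\mathsf E_\emptyset\,e^{-n\Psi_n}\le e^{-n\theta^*+o(n)}.
$$

Let $C=\max_jC_j$. The first inequality in (7) implies

$$
\Psi(\lambda,0)\le\min_j|\lambda_j|-\sum_j\lambda_j^++\varepsilon(M+C^2)/2 .
$$

On $\{\Delta\ne A\}$ we have $\sum_{j\in A}\Lambda_j(n)\le\sum_j\Lambda_j(n)^+-\min_j|\Lambda_j(n)|$. Consequently, for every $A$,

$$
\mathsf P_A(\Delta\ne A)=\mathsf E_\emptyset\Big[e^{\sum_{j\in A}\Lambda_j(n)};\,\Delta\ne A\Big]\le\exp\big\{-n\theta^*+n\varepsilon(M+C^2)/2+o(n)\big\}.
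$$

Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## VI. Ordering sampling rules

### A. The best horizon-free policy

Write $s_j^1,d_j^1$ for the functions $s_j,d_j$ when $j\in A$, and $s_j^0,d_j^0$ when $j\notin A$. Define

$$
\theta_0=\max\Big\{\theta\in(0,C_*]:\ \sum_{j=1}^M\ \max_{a\in\{0,1\}}\frac{s_j^a(\theta/K)}{d_j^a(\theta)}\le1\Big\}.\tag{10}
$$

The **weighted ordering rule** samples at time $m+1$ the $K$ sources with the smallest indices

$$
\Gamma_j(m)=\max\big\{d_j^1(\theta_0)\Lambda_j(m),\ -d_j^0(\theta_0)\Lambda_j(m)\big\}.
$$

Its estimate at time $n$ is $\Delta_n=\{j:\Lambda_j(n)>0\}$. For identical symmetric sources, it simply samples the $K$ sources with the smallest $|\Lambda_j|$.

**Theorem 6.1.**

(i) *For arbitrary sources there is a constant $c$ such that the weighted ordering rule satisfies $\mathsf P_A(\Delta_n\ne A)\le c\,n^{M+2}e^{-n\theta_0}$ for all $n\ge1$ and all $A$.*

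(ii) *Suppose that $\ell=0$ and $u=M$, or that the sources are symmetric and $u-\ell\ge2$. Then no horizon-free policy has an exponent larger than $\theta_0$.*

*Proof.* See Appendix B. ∎

### B. When the horizon matters

The next lemma allows $\theta^*$ to be evaluated without running the recursion. Given $\theta\in(0,C_*]$ and $x_j\in(\bar x_j,1)$, put

$$
\theta_j=\psi_j(x_j),\qquad c_j=s_j(\theta/K)/x_j,\qquad c_T=\sum_{j\in T}c_j.
$$

Call $(\theta,x)$ **balanced** if $\sum_jc_j=1$ and $\sum_jc_j\theta_j=\theta$.

**Lemma 6.1.** *Let $(\theta,x)$ be balanced.*

(i) *If $\kappa_j(x_j)$ does not depend on $j$, then $\theta^*\le\theta$.*

(ii) *We have $\theta^*\ge\theta$ if $M=2$ and $K=1$. The same holds for any $M$ and $K$ under the two conditions*

$$
\sum_{j\in R}\psi_j(x_jc_j/c_T)\ge\sum_{j\in T}c_j\theta_j/c_T\qquad\text{whenever }R\subset T,\ \ K=|R|<|T|<M,\tag{11}
$$

$$
\theta_j<C_*\quad\text{and}\quad s_j(\theta)(C_*-\theta_j)\le x_j(C_*-\theta)\qquad\text{for all }j.\tag{12}
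$$

*Proof.* See Appendix C. ∎

**Corollary 6.1.** *Suppose that the sources are identical, with arbitrary densities, and that $\ell=0$ and $u=M$. Then $\mathcal E=\theta_0$, which is the largest $\theta\le C_*$ such that*

$$
M\,s^a(\theta/K)\le d^a(\theta),\qquad a=0,1.
$$

*Thus the weighted ordering rule is optimal even among policies that know the horizon.*

*Proof.* Achievability is Theorem 6.1(i). If $\theta_0=C_*$, the converse follows from Theorem 3.1(i) and Corollary 3.1. Otherwise $Ms^a(\theta_0/K)=d^a(\theta_0)$ for some $a$. Take $A=[M]$ if $a=1$ and $A=\emptyset$ if $a=0$. The pair with $\theta=\theta_0$ and $x_j=d^a(\theta_0)$ is balanced, so Lemma 6.1(i) applies. ∎

**Theorem 6.2.** *Suppose that the sources are symmetric and $u-\ell\ge2$. Then $\theta_0\le\mathcal E\le\min\{2\theta_0,C_*\}$. If $\theta_0<C_*$, then $\mathcal E=\theta_0$ if and only if*

$$
\kappa_1(d_1(\theta_0))=\dots=\kappa_M(d_M(\theta_0)).\tag{13}
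$$

*Proof.* The lower bound is Theorem 6.1(i), and $\mathcal E\le C_*$ by Corollary 3.1. Let $\theta<\mathcal E$. Since $Y_j(\rho)\ge\rho-C_j$, letting $\rho\to\infty$ in (4) shows that $\sum_js_j(\theta/K)\le1$. Convexity of $s_j$ and $d_j\ge1/2$ then show that $\theta/2$ is feasible in (10). Hence $\mathcal E\le2\theta_0$.

Now let $\theta_0<C_*$, and put $d=(d_j(\theta_0))_j$. The pair $(\theta_0,d)$ is balanced, so (13) implies $\mathcal E=\theta_0$ by Lemma 6.1(i).

At this pair, the inequalities (11) and (12) are strict. For (11), this is because $d_jc_j/c_T$ lies strictly between $s_j(\theta_0/K)$ and $d_j$, where $\psi_j>\theta_0/K$. For (12), it is because $s_j(\theta_0)<d_j$. It therefore suffices to find, when (13) fails, balanced pairs arbitrarily near $(\theta_0,d)$ with $\theta>\theta_0$.

For $z$ near $d$ and $\theta$ near $\theta_0$, put $x_j=z_j\sum_is_i(\theta/K)/z_i$, so that $\sum_jc_j=1$. Define

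$$
h(\theta,z)=\sum_jc_j\psi_j(x_j)-\theta.
$$

For $\theta$ slightly above $\theta_0$ we have $h(\theta,d)<0$, since then $x_j>d_j$.

On the other hand, if $\sum_js_j(\theta_0/K)/z_j=1$, then

$$
h(\theta_0,z)=\sum_js_j(\theta_0/K)\,\frac{\psi_j(z_j)}{z_j}-\theta_0.
$$

The derivative of $\psi_j(z_j)/z_j$ with respect to $1/z_j$ is $\kappa_j(z_j)$. If (13) fails, $d$ is thus not a stationary point under this constraint, and $h(\theta_0,z)>0$ for some $z$ arbitrarily near $d$. The intermediate value theorem in $\theta$ gives the required pair. ∎

## VII. Gaussian sources and comparison with open-loop sampling

Let $f_{0j}=\mathcal N(0,1)$ and $f_{1j}=\mathcal N(\mu_j,1)$ with $\mu_j>0$, and assume $u-\ell\ge2$. Then

$$
\psi_j(x)=\tfrac12\mu_j^2x(1-x),\qquad\kappa_j(x)=\tfrac12\mu_j^2x^2,\qquad C_j=\mu_j^2/8 .
$$

The quantity $\mu_jd_j(\theta_0)$ is strictly increasing in $\mu_j$, so (13) holds only for equal shifts. Hence, whenever $\theta_0<C_*$ and the shifts are not all equal, every optimal policy must use the horizon.

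**Theorem 7.1.**

(i) *If $\mu_j=\mu$ for all $j$, then*

$$
\mathcal E=\begin{cases}\dfrac{\mu^2}{2}\cdot\dfrac{KM(M-1)(M-K)}{(M^2-K)^2},&K<\dfrac{M^2}{2M-1},\\[2ex] \mu^2/8,&\text{otherwise.}\end{cases}
$$

(ii) *If $M=2$, $K=1$ and $\mu_1\le\mu_2$, then*

$$
\mathcal E=\begin{cases}(2\mu_2-\mu_1)(2\mu_1-\mu_2)/9,&\mu_2\le\frac54\mu_1,\\ \mu_1^2/8,&\text{otherwise.}\end{cases}
$$

(iii) *If $K<M^2/(2M-1)$ and the $\mu_j$ are sufficiently close to a common value $\mu$, then $\mathcal E$ is the root, near the value in (i), of*

$$
2\theta=\sum_js_j\mu_j^2-\Big(\sum_js_j\mu_j\Big)^2,\qquad s_j=\frac12\Big(1-\sqrt{1-\frac{8\theta}{K\mu_j^2}}\Big).\tag{14}
$$

*Proof.* (i) By Theorem 6.2, $\mathcal E=\theta_0$. With $s=s_1(\theta/K)$, equality in (10) means $Ms=d_1(\theta)$. Equivalently, $Ms(1-Ms)=Ks(1-s)$ and $Ms\ge1/2$. This gives $s=(M-K)/(M^2-K)$ and the stated formula. If no such solution exists, then $\theta_0=C_*$.

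For (ii) and (iii), let $\theta$ solve (14). Put $r=\sum_js_j\mu_j$ and $x_j=r/\mu_j$. Then $c_j=s_j\mu_j/r$ and $\theta_j=r(\mu_j-r)/2$. So $(\theta,x)$ is balanced, provided $\theta\le C_*$ and $x_j\in(1/2,1)$. Moreover, $\kappa_j(x_j)=r^2/2$ for all $j$.

(ii) Let $\mu_2\le\frac54\mu_1$, and put $\sigma_1=(2\mu_2-\mu_1)/3$ and $\sigma_2=(2\mu_1-\mu_2)/3$. Then $\theta=\sigma_1\sigma_2$ solves (14), with $s_j=\sigma_j/\mu_j\le1/2$ and $x_j\in[3/5,3/4]$. Both parts of Lemma 6.1 apply. At $\mu_2=\frac54\mu_1$ the value is $C_*$. For larger $\mu_2$, adding noise to source 2 reduces the problem to that case.

(iii) For equal shifts, $\theta_0$ solves (14). The difference of the two sides of (14) has positive derivative there, because $Ms>1/2$. So the root persists under small changes of the $\mu_j$. The strict inequalities (11) and (12) persist too, and Lemma 6.1 applies. ∎

By [7], the best open-loop rule has exponent $\min\{C_*,K/\sum_jC_j^{-1}\}$ in this model. The table gives both exponents for ten identical sources, as fractions of the full-sampling exponent $\mu^2/8$.

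| $K$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| optimal (ordering rule) | 0.331 | 0.600 | 0.803 | 0.938 | 0.997 | 1 |
| best open-loop rule | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 |

The column $K=5$ is the homogeneous model simulated in [1]. The heterogeneous model there has five shifts equal to $0.5$ and five equal to $1$. For it, the sum in (10) is about $0.60$ at $\theta=C_*$. Hence $\mathcal E=1/32$, against $1/40$ for open-loop sampling.

For two sources with $\mu_2=\frac54\mu_1$ and one probe, the open-loop, horizon-free and optimal exponents are approximately $0.610\,C_*$, $0.981\,C_*$ and exactly $C_*$.

## VIII. Conclusion

We have determined the fixed-horizon error exponent of adaptive anomaly identification for heterogeneous symmetric sources, and for identical sources with arbitrary densities, with any number of probes. Ordering rules are optimal among horizon-free policies, and for identical sources they are optimal among all policies.

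Several questions remain open. For general symmetric sources the exponent is given by the recursion of Definition 3.1 rather than by a closed form, and we do not know whether the recursion terminates. For sources that are both heterogeneous and asymmetric, we have only the lower bound $\theta_0$ and the upper bounds $\theta^*(A)$. The case $u-\ell\le1$, which includes a known number of anomalies, is not covered. Separate exponents for false positives and false negatives would also be of interest.

## Appendix A. Properties of the sets $W(\rho)$

*Proof of Lemma 3.1.* (i) By induction, an admissible family is contained in every $W_k$. It remains to check (A2) for $W$.

Given $y,x,\theta,\rho'$ as in (A2), choose $\tilde x\in\mathcal X(\rho)$ with $\tilde x_j>x_j$ for all $j$, and $\tilde\theta>\theta$, such that $\tilde\theta\ge H(\tilde x)$ and $\tilde x\cdot y+\tilde\theta<\rho$. Since $y\in W_{k+1}(\rho)$, there is $y^k\in W_k(\rho')$ with $\tilde x\cdot y^k+\tilde\theta<\rho'$. These points are bounded. Any limit point $y'$ lies in $W(\rho')$ and satisfies $x\cdot y'+\theta<\rho'$.

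(ii) Fix $j$, and enlarge each $W(\rho)$ by all the points $\tilde y=y-\delta e_j$ in the statement. It suffices to show that the enlarged family is admissible. Condition (A1) follows from (1) and $\tilde y\ge0$.

For (A2), suppose that $x\in\mathcal X(\rho)$, $\theta\ge H(x)$ and $x\cdot\tilde y+\theta<\rho$. For $r\in(\rho,\rho']$, put

$$
y(r)=y-\Big(\delta-\int_\rho^r\frac{dt}{\xi_j(t)}\Big)^+e_j.
$$

This point belongs to the enlarged set at level $r$. Since $x_j\le\xi_j(t)$ for $t\ge\rho$,

$$
x\cdot y(r)+\theta\le x\cdot\tilde y+\theta+(r-\rho)<r.
$$

At $r=\rho'$ we have $y(r)=y\in W(\rho')$. For larger $r$, apply (A2) for $W$ to this point. ∎

*Proof of Lemma 5.1.* Put $\theta=\rho-x\cdot y$, and suppose that $H(x)<\theta$. Then $\rho>0$, and $y\in W(\rho^-)$ for every $\rho^-<\rho$. In particular, $y\ge Y(\rho)$.

If $x_j=\xi_j(\rho)$ for some $j$, then $\psi_j(x_j)\ge\rho-x_jY_j(\rho)\ge\theta$, which is impossible. Hence $x\in\mathcal X(\rho)$.

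*Step 1: the distance from $y$ to $W(\rho+\delta)$ tends to zero with $\delta$.* Fix $\eta>0$, and suppose that $y+\eta\mathbf 1\notin W(\rho')$ for values $\rho'>\rho$ arbitrarily close to $\rho$. By separation, there is a probability vector $w$ with $w\cdot y'\ge w\cdot y+\eta$ on $W(\rho')$.

Choose $\gamma\in(0,1/2)$, independently of $w$ and $\rho'$, so that $H(\gamma w)\le\rho/2$ and $\gamma(w\cdot y+\eta)\le\rho/2$. Put $\theta'=\rho'-\gamma(w\cdot y+\eta)$. Then $\theta'\ge H(\gamma w)$, and $\gamma w\cdot y'+\theta'\ge\rho'$ on $W(\rho')$.

However, $\gamma w\cdot y+\theta'=\rho'-\gamma\eta$. This is below some $\rho^-<\rho$ when $\rho'$ is close to $\rho$, which contradicts (A2).

*Step 2: a half-space that excludes $y$.* Let $y+q$ minimize $x\cdot q+2a|q|^2$ over $W(\rho+\delta)$. The hypothesis of the lemma gives $x\cdot q+a|q|^2\ge\delta$. So $a|q|^2$ is at most the minimum value, which tends to zero by Step 1.

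Put $x'=x+4aq$. Since $W(\rho+\delta)$ is convex, the first-order condition gives

$$
x'\cdot(y'-y)\ge x'\cdot q\ge\delta\qquad\text{for all }y'\in W(\rho+\delta).
$$

Also $x'\ge0$, because this set is stable under increasing coordinates.

For small $\gamma>0$, define

$$
x''=(1+\gamma)x',\qquad\theta''=\rho-x''\cdot y-\gamma\delta .
$$

Then $x''\cdot y'+\theta''\ge\rho+\delta$ on $W(\rho+\delta)$. If $\gamma$ and $\delta$ are small, $(x'',\theta'')$ is close to $(x,\theta)$. Therefore $H(x'')\le\theta''$, and $x''\in\mathcal X(\rho^-)$ for some $\rho^-\in(\rho-\gamma\delta,\rho)$.

Since $y\in W(\rho^-)$ and $x''\cdot y+\theta''=\rho-\gamma\delta<\rho^-$, this contradicts (A2). ∎

## Appendix B. Proof of Theorem 6.1

**(i)** Write $\theta=\theta_0$. If $K=M$, the claim is Chernoff's bound, so let $K<M$.

Let $D(t)$ be the $(K+1)$th smallest index at time $t$. It is nondecreasing in $t$, because the $M-K$ unsampled sources keep their indices. A source sampled at time $t+1$ has $\Gamma_j(t)\le D(t)$, and an unsampled source has $\Gamma_j(t)\ge D(t)$.

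Fix any $A\subseteq[M]$. The index $\Gamma_j$ equals $d_j(\theta)L_j$ when $L_j\ge0$, and $-(1-s_j(\theta))L_j$ when $L_j\le0$.

*The level $D(t)$ grows quickly.* Let $S_j(k)$ be the value of $L_j$ after $k$ observations of source $j$. For $z\ge0$, Chernoff's bound with parameter $s_j(\theta/K)$ gives

$$
\mathsf P_A\big(d_j(\theta)S_j(k)\le z\big)\le\exp\Big\{\frac{s_j(\theta/K)}{d_j(\theta)}\,z-\frac{k\theta}K\Big\}.
$$

On $\{D(t)\le z\}$, this event occurs with $k=N_j(t)-1$ for every source sampled so far. Sum over the at most $(t+1)^M$ values of the vector of counts, whose entries add up to $Kt$. Independence of the sources and (10) give

$$
\mathsf P_A(D(t)\le z)\le(t+1)^Me^{z-\theta t+M\theta/K}.
$$

Integrate against $e^{-z}dz$, using this bound for $z\le\theta t$ and the bound $1$ for larger $z$. For a constant $c_1$ we obtain

$$
\mathsf E_Ae^{-D(t)}\le c_1(t+1)^{M+1}e^{-\theta t}.\tag{15}
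$$

*An error at source $j$.* Such an error implies $L_j(n)\le0$. Let $t$ be the last time up to $n$ at which $j$ is not sampled, with $t=0$ if there is none.

Given the data up to time $t$, the probability that $n-t$ further observations bring $L_j$ to a nonpositive value is at most

$$
e^{-xL_j(t)-\theta(n-t)}\qquad\text{for both }x=d_j(\theta)\text{ and }x=s_j(\theta).
$$

If $L_j(t)>0$, use the first choice, for which $e^{-xL_j(t)}=e^{-\Gamma_j(t)}$. If $L_j(t)\le0$, use the second and change the measure to $\mathsf P_{A\triangle j}$. This multiplies $e^{-xL_j(t)}$ by $e^{L_j(t)}$, and again gives $e^{-\Gamma_j(t)}$.

For $t\ge1$, an unsampled source satisfies $\Gamma_j(t)=\Gamma_j(t-1)\ge D(t-1)$. Therefore

$$
\mathsf P_A(L_j(n)\le0)\le e^{-\theta n}+\sum_{t=1}^ne^{-\theta(n-t)}\big(\mathsf E_Ae^{-D(t-1)}+\mathsf E_{A\triangle j}e^{-D(t-1)}\big).
$$

Now apply (15) and sum over $j$.

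**(ii)** By Theorem 3.1(i) and Corollary 3.1, we may assume that $\theta_0<C_*$. Let $\theta\in(\theta_0,C_*)$. Under either hypothesis there is a free set $A$ with $\sum_js_j(\theta/K)/d_j(\theta)>1$.

Choose $z_j\in(d_j(\theta),1)$ and a probability vector $w$ such that $x_j:=w_jz_j<s_j(\theta/K)$ for all $j$. Then

$$
\delta:=\theta-\max\Big\{H(x),\ \max_j\psi_j(z_j)\Big\}>0.
$$

Fix a horizon-free sampling rule and a large $n$. Let $\mathsf Q$ tilt each source $j$ by $x_j$ up to time $n$, and let $i$ minimize $z_jL_j(n)$ over $j$. After time $n$, let $\mathsf Q$ tilt only source $i$, by $z_i$. Since $x\cdot L(n)\ge z_iL_i(n)$, at every time $m\ge n$ we have

$$
\frac{d\mathsf P_A}{d\mathsf Q}\,G(L(m))\ge\exp\big\{z_iL_i(m)-L_i(m)^+-(\theta-\delta)m\big\}.\tag{16}
$$

Let $\sigma$ be the first $m\ge n$ with $L_i(m)\le0$, truncated at $kn$ for a fixed integer $k$. The increments of $L_i$ have nonnegative mean before time $n$ and negative mean afterwards. So, with $\mathsf Q$-probability tending to one,

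$$
-o(n)\le L_i(\sigma)\le c_2n,
$$

where $c_2$ does not depend on $k$.

Take $k\ge1+c_2/\delta$. Either $L_i(\sigma)\le0$ or $\sigma=kn$. In both cases, the right side of (16) at $m=\sigma$ is at least $e^{-\theta\sigma+\delta n/2}$. Consequently, for large $n$,

$$
\sum_{m=n}^{kn}e^{\theta m}\,\mathsf E_AG(L(m))\ge\tfrac12e^{\delta n/2}.
$$

By (5), the exponent of the policy is at most $\theta$. Letting $\theta\downarrow\theta_0$ completes the proof. ∎

## Appendix C. Proof of Lemma 6.1

**(i)** We may assume that $\theta<C_*$. Let $\rho$ be the common value of $\kappa_j(x_j)$. Then $\rho>C_j>\theta$ and $Y_j(\rho)=(\rho-\theta_j)/x_j$. By balance, (4) holds with equality, and Corollary 3.1 applies.

**(ii)** We construct an admissible family that consists of a single curve.

*Step 1: a sufficient condition.* Let $y:[\theta,\infty)\to\mathbb R^M$ be continuous and piecewise affine, with finitely many pieces, and suppose that $y(\theta)=0$ and $y\ge Y$. Assume that on each piece, written as $y(\rho)=\rho a-b$,

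$$
\text{no }z\in\mathcal X(\rho)\text{ satisfies both }z\cdot a=1\text{ and }H(z)<z\cdot b.\tag{17}
$$

We claim that the family equal to $\{y(\rho)\}$ for $\rho\ge\theta$, and empty for $\rho<\theta$, is admissible. This implies $\theta^*\ge\theta$.

If (A2) failed, there would be $\rho$, $z\in\mathcal X(\rho)$ and $\theta'\ge H(z)$ such that $z\cdot y(r)+\theta'-r$ is negative at $r=\rho$ and nonnegative at a later point. Increasing $\theta'$ slightly, we may assume that $\theta'>H(z)$.

Let $r$ be the first zero after $\rho$. On the piece to its left, $z\cdot a>1$. Put $\gamma=1/(z\cdot a)$. By concavity and (2),

$$
\psi_j(\gamma z_j)\le\psi_j(z_j)+(1-\gamma)z_jy_j(r).
$$

Hence

$$
H(\gamma z)\le H(z)+(1-\gamma)(r-\theta')<r-\gamma(r-\theta')=\gamma z\cdot b.
$$

So $\gamma z\in\mathcal X(r)$ violates (17), which proves the claim.

*Step 2: the last piece.* For $\rho\ge\max_j\theta_j$, take $y_j(\rho)=(\rho-\theta_j)/x_j$. This is at least $Y_j(\rho)$ by the definition of $Y_j$. Condition (17) holds if, for every probability vector $w$,

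$$
H\big((w_jx_j)_j\big)\ge\sum_jw_j\theta_j.
$$

Let $R$ consist of $K$ indices with the largest ratios $w_j/c_j$. Decompose these ratios into their level sets. This expresses $w$ as a convex combination of unit vectors $e_j$ with $j\in R$ and vectors $(c_j\mathbf 1\{j\in T\}/c_T)_j$ with $T\supsetneq R$.

The function $\sum_{j\in R}\psi_j(w_jx_j)-\sum_jw_j\theta_j$ is concave in $w$. It vanishes at those unit vectors. It vanishes for $T=[M]$ by balance, and it is nonnegative for the remaining sets $T$ by (11). This proves the inequality. Condition (11) is vacuous when $M=2$ and $K=1$.

*Step 3: the first piece when $M=2$ and $K=1$.* Label the sources so that $\theta_1\le\theta\le\theta_2$. On $[\theta,\theta_2]$, take

$$
y(\rho)=\big((\rho-\theta)/s_1(\theta),\ 0\big).
$$

By balance, this joins the last piece at $\theta_2$. We have $y\ge Y$, because $Y_1(\rho)\le(\rho-\theta)/d_1(\theta)$ and $\theta_2\le C_2$. Finally, $z\cdot a=1$ forces $z_1=s_1(\theta)$, and then $H(z)\ge\theta=z\cdot b$. So (17) holds.

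*Step 4: the first piece under (12).* Use the last piece for $\rho\ge C_*$. On $[\theta,C_*]$, where $Y=0$, interpolate linearly between $0$ and $\hat y=y(C_*)$. To verify (17), it suffices to show that $z\cdot\hat y<C_*-\theta$ whenever $0\le z_j<\bar x_j$ for all $j$ and $H(z)<\theta$.

Let $\pi$ be the $K$th largest of the numbers $\psi_j(z_j)$. Put

$$
\gamma_0=K\pi/\theta,\qquad\gamma_j=(\psi_j(z_j)-\pi)^+/\theta.
$$

Then $\gamma_0+\sum_j\gamma_j=H(z)/\theta<1$ and $\psi_j(z_j)\le\gamma_0\theta/K+\gamma_j\theta$. By convexity of $s_j$,

$$
z_j\le\gamma_0\,s_j(\theta/K)+\gamma_j\,s_j(\theta).
$$

Balance gives $\sum_js_j(\theta/K)\hat y_j=C_*-\theta$, and (12) gives $s_j(\theta)\hat y_j\le C_*-\theta$. Therefore $z\cdot\hat y<C_*-\theta$. ∎

## References

[1] A. Tsopelakos and G. Fellouris, "Ordering sampling rules for sequential anomaly identification under sampling constraints," arXiv:2309.14528.

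[2] A. Tsopelakos and G. Fellouris, "Sequential anomaly detection under sampling constraints," *IEEE Trans. Inf. Theory*, vol. 69, no. 12, pp. 8126–8146, 2023.

[3] K. Cohen and Q. Zhao, "Active hypothesis testing for anomaly detection," *IEEE Trans. Inf. Theory*, vol. 61, no. 3, pp. 1432–1450, 2015.

[4] B. Huang, K. Cohen, and Q. Zhao, "Active anomaly detection in heterogeneous processes," *IEEE Trans. Inf. Theory*, vol. 65, no. 4, pp. 2284–2301, 2019.

[5] A. Tsopelakos, G. Fellouris, and O. Milenkovic, "Sequential anomaly identification with sampling constraints for composite hypotheses," arXiv:2611.10921, 2026.

[6] H. Chernoff, "Sequential design of experiments," *Ann. Math. Statist.*, vol. 30, no. 3, pp. 755–770, 1959.

[7] S. Nitinawarat, G. K. Atia, and V. V. Veeravalli, "Controlled sensing for multihypothesis testing," *IEEE Trans. Autom. Control*, vol. 58, no. 10, pp. 2451–2464, 2013.

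[8] M. Hayashi, "Discrimination of two channels by adaptive methods and its application to quantum system," *IEEE Trans. Inf. Theory*, vol. 55, no. 8, 2009.

[9] D. Kartik, A. Nayyar, and U. Mitra, "Fixed-horizon active hypothesis testing," *IEEE Trans. Autom. Control*, vol. 67, no. 4, pp. 1882–1897, 2022.

[10] J. Komiyama, T. Tsuchiya, and J. Honda, "Minimax optimal algorithms for fixed-budget best arm identification," in *Adv. Neural Inf. Process. Syst.*, 2022.

[11] S. Vijayan, "Towards minimax optimal algorithms for active simple hypothesis testing," arXiv:2504.19014, 2025.

[12] E. R. Berlekamp, *Block Coding with Noiseless Feedback*, Ph.D. thesis, MIT, 1964.

[13] D. A. Castañón, "Optimal search strategies in dynamic hypothesis testing," *IEEE Trans. Syst., Man, Cybern.*, vol. 25, no. 7, 1995.

[14] A. Locatelli, M. Gutzeit, and A. Carpentier, "An optimal algorithm for the thresholding bandit problem," in *Proc. Int. Conf. Mach. Learn.*, 2016.

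[15] H. Chernoff, "A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations," *Ann. Math. Statist.*, vol. 23, no. 4, pp. 493–507, 1952.

[16] W. Hoeffding, "Asymptotically optimal tests for multinomial distributions," *Ann. Math. Statist.*, vol. 36, no. 2, pp. 369–401, 1965.

[17] N. N. Krasovskii and A. I. Subbotin, *Game-Theoretical Control Problems*. Springer, 1988.

[18] M. G. Crandall, H. Ishii, and P.-L. Lions, "User's guide to viscosity solutions of second order partial differential equations," *Bull. Amer. Math. Soc.*, vol. 27, no. 1, pp. 1–67, 1992.

[19] J. Komiyama, K. Jang, and J. Honda, "Rate-optimal design for anytime best arm identification," arXiv:2510.23199, 2025.
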